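\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newcommand{\defin}[1]{{\bf\emph{#1}}}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Field{\mathbb F}
\newcommand\UHFK{\mathrm{HFK}'}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\dep{\mathrm{dp}}
\newcommand\sign{\operatorname{sign}}
\newcommand\lk{\ell k}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Unorientable saddles and positive braid knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozsv\'ath, Stipsicz and Szab\'o showed how to follow knot invariants through
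unorientable saddle moves. We study positive braids, where a
few such moves can remove arbitrarily many crossings. Keeping track of the Euler
number, we disprove Feller's conjecture that the signature of a positive braid
link exceeds half of its first Betti number in absolute value. The conjecture
already fails on five strands, and on six strands the ratio can approach $4/9$.
Keeping track of the torsion in their unoriented knot Floer homology, we compute the
band unknotting number of every algebraic knot. This answers the unoriented
version of Milnor's question for all irreducible plane curve singularities.
\end{abstract}

\maketitle

\section{Introduction}

The work of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} associates to a knot
$K\subset S^3$ its \emph{unoriented knot Floer homology} $\UHFK(K)$, a graded
module over $\Field[U]$, where $\Field=\Z/2\Z$. In this theory an unorientable
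saddle move costs no more than an orientable one:
\begin{enumerate}[label=(S-\arabic*),ref=(S-\arabic*)]
\item\label{S:maps} a saddle of either kind induces maps in both directions
(between suitably stabilized groups), whose composites are multiplication by $U$;
\item\label{S:degree} for an unorientable saddle, the degrees of these maps are
determined by the normal Euler number, which can be read off from writhes.
\end{enumerate}
It follows that a smooth surface $F\subset D^4$ with boundary $K$ and Euler
number $e(F)$ satisfies the first of the two inequalities
\begin{equation}\label{eq:two}
\Big|\upsilon(K)-\frac{e(F)}4\Big|\le\frac{b_1(F)}2,\qquad
\Big|\sigma(K)-\frac{e(F)}2\Big|\le b_1(F).
\end{equation}
Here $\upsilon$ is the concordance invariant derived from $\UHFK$. The second
inequality, for the signature $\sigma$, is due to Gordon and Litherland
\cite{GL}. (Our convention is $\sigma(T_{2,3})=-2$.)

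In \cite{OSS} the Euler number is eliminated from \eqref{eq:two}, in order to
bound $b_1(F)$ from below. In this paper we start instead from knots which are
undone by very few unorientable saddles compared with their genus. The signature
of such a knot is dominated by the Euler number. We find such knots among the
closures of positive braids, and use them to answer two questions.

The first question concerns the size of the signature. Let $b_1(L)$ denote the
minimal first Betti number of a Seifert surface for a link $L$, so that
$b_1(K)=2g(K)$ for a knot. Rudolph \cite{Rudolph} showed that non-trivial
positive braid links have negative signature. Feller \cite{Feller1} proved that
$-\sigma$ grows linearly with $b_1$ on this class, and conjectured (see also
\cite{Feller2}) that every non-trivial positive braid link satisfies
\begin{equation}\label{eq:conj}
-\sigma(L)>\tfrac12\,b_1(L).
\end{equation}
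He verified this for closures of positive braids on at most four strands
\cite{Feller2}. The best general bound known to us is
$-\sigma\ge\frac14b_1$, due to Greene and Liechti \cite{GreeneLiechti}. We show
that the conjecture is false.

Write $a_1,a_2,\dots$ for the standard generators of the braid group, and let
\[ X=a_3a_2a_4a_3 \]
be the braid in which strands $2,3$ cross strands $4,5$.

\begin{theorem}\label{thm:Signature}
For odd $m\ge1$, the closure of the positive $6$-braid $(a_1a_5X^4)^mXa_2$ is a
knot $K_m$ with
\[ g(K_m)=9m,\qquad \sigma(K_m)=-8m-2. \]
For positive $m\equiv1\pmod 3$, the closure of the positive $5$-braid
$(a_1Xa_1X^5)^ma_2a_4$ is a knot $J_m$ with
\[ g(J_m)=13m-1,\qquad \sigma(J_m)=-12m-2. \]
\end{theorem}

For example, $K_3$ has genus $27$ and signature $-26$, while $J_4$ has genus $51$
and signature $-50$. Together with the results quoted above, this gives:

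\begin{corollary}
Inequality~\eqref{eq:conj} holds for all non-trivial closures of positive
$n$-braids if and only if $n\le4$. The infimum of $-\sigma/b_1$ over non-trivial
positive braid knots lies between $\frac14$ and $\frac49$. \qed
\end{corollary}

The second question is how few saddles suffice. The \defin{band unknotting
number} $u_b(K)$ is the minimal number of saddle moves, orientable or not, which
turn $K$ into the unknot. Milnor asked for the ordinary unknotting number of the
link of a plane curve singularity, and his question was answered by Kronheimer
and Mrowka \cite{KM}. We answer the same question for $u_b$ when the singularity
is irreducible. The links of such singularities, the \emph{algebraic knots}, are
again positive braid knots. They are obtained from the unknot by successive
cablings with coprime parameters $(p_1,q_1),\dots,(p_n,q_n)$, where $p_i\ge2$ is
the longitudinal winding number and
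\begin{equation}\label{eq:algebraic}
q_1>p_1,\qquad q_{i+1}>p_iq_ip_{i+1};
\end{equation}
see \cite{EN}.

For coprime integers $p\ge0$ and $q$, define $N(p,q)$ inductively as follows. If
$p\le1$, then $N(p,q)=0$. If $p\ge2$, choose integers $r,r'$ with
$1\le r\le p/2$ and $qr-pr'=\pm1$, and set
\begin{equation}\label{eq:N}
N(p,q)=1+N(p-2r,\,q-2r').
\end{equation}
(The choice is unique if $p>2$, and irrelevant if $p=2$.) For even $p$ this is the
function of Bredon and Wood \cite{BW}. In general it counts Batson's \emph{pinch
moves} \cite{Batson}, performed on the boundary of a solid torus.

\begin{theorem}\label{thm:Algebraic}
Let $K$ be the algebraic knot with parameters $(p_1,q_1),\dots,(p_n,q_n)$. Let $j$
be the largest index for which $p_j$ is even, and let $j=1$ if all $p_i$ are odd.
Then
\[ u_b(K)=\sum_{i=j}^nN(p_i,q_i). \]
This number is attained by unorientable saddles, and no knot smoothly concordant
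to $K$ can be turned into an unlink by fewer saddles.
\end{theorem}

For example, the link of the singularity $t\mapsto(t^6,t^9+t^{10})$ has parameters
$(2,3),(3,19)$, so its band unknotting number is $2$. The proof also applies to
even cables of an arbitrary knot. In the next statement $\nu^+$ is the invariant
of Hom and Wu \cite{HomWu}, which satisfies $0\le\nu^+\le g$.

\begin{theorem}\label{thm:EvenCables}
Let $K$ be any knot, let $p\ge2$ be even, and let $q>(2\nu^+(K)+1)p$ be coprime to
$p$. Then the cable $K_{p,q}$ has $u_b(K_{p,q})=N(p,q)$.
\end{theorem}

Both arguments have close predecessors. The proof of
Theorem~\ref{thm:Signature} computes an Euler number from a diagram, as does
\cite[Section~4]{OSS}, but it needs only the signature half of \eqref{eq:two}, in
the exact form given in \cite{GL}. Checkerboard surfaces were used for lower
bounds on $-\sigma$ in \cite{Feller2,GreeneLiechti}. Our surfaces are much smaller
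than those, since they are allowed to pass over themselves.

The case $n=1$ of the formula in Theorem~\ref{thm:Algebraic}, that of torus knots,
is due to Himeno \cite{Himeno}. Like him, we use the bound on $u_b$ by the torsion
order of $\UHFK$, which reflects Property~\ref{S:maps} and was proved by Gong and
Marengon \cite{GM}. The new step is to bound the torsion order from below by a
concordance invariant which can be followed through cabling.

We do not determine the optimal constant in place of $\frac12$ in
\eqref{eq:conj}. Nor does Theorem~\ref{thm:Algebraic} determine the non-orientable
four-ball genus, which can be smaller than $u_b$ by an example of Lobb
\cite{Lobb}.

The paper is organized as follows. In Section~\ref{sec:surfaces} we construct
spanning surfaces for a class of positive braids and prove
Theorem~\ref{thm:Signature}. In Section~\ref{sec:depth} we define the depth of a
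knot and show that it bounds the band unknotting number. In
Section~\ref{sec:cables} we estimate the depth of a cable, and deduce
Theorems~\ref{thm:Algebraic} and~\ref{thm:EvenCables}.

\section{Spanning surfaces and the signature}\label{sec:surfaces}

Let $F\subset S^3$ be a compact connected surface, possibly non-orientable, whose
boundary is a knot $K$. Its Euler number is $e(F)=-\lk(K,K')$, where $K'$ is the
push-off of $K$ into $F$. For a cycle $\beta$ on $F$, let $\tau\beta$ be the cycle
in $S^3\setminus F$ obtained by pushing $\beta$ off to both sides at once. Then
$G_F(\alpha,\beta)=\lk(\alpha,\tau\beta)$ is a symmetric bilinear form on
$H_1(F;\R)$, and the formula of Gordon and Litherland \cite{GL} states that
\begin{equation}\label{eq:GL}
\sigma(K)=\sign G_F+\tfrac12e(F).
\end{equation}

\subsection{Ladder words}

\begin{definition}
A \defin{ladder word} on six strands is a word in the letters
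$X,a_1,a_2,a_4,a_5$. A ladder word on five strands is a word in $X,a_1,a_2,a_4$.
The letters $a_2,a_4$ are called \defin{twists}, and the letters $a_1,a_5$ are
called \defin{rungs}.
\end{definition}

Suppose that the closure of a ladder word is a knot $K$, and draw the closed braid
on the $2$-sphere. We build a spanning surface $F$ as follows. The circle in
position $1$ bounds a disk $D$ disjoint from the other positions. If there are six
strands, the circle in position $6$ similarly bounds a disk $D'$. Fill the gap
between positions $2$ and $3$ by a strip (the \emph{left strip}), and the gap
between positions $4$ and $5$ by another (the \emph{right strip}). At the letters
of the word, the picture is modified as follows:
\begin{itemize}
\item at $X$, one strip passes over the other, and they exchange places;
\item at $a_2$ (respectively $a_4$), the left (respectively right) strip makes a
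half twist;
\item at $a_1$, a half-twisted band joins $D$ to the left strip;
\item at $a_5$, a half-twisted band joins $D'$ to the right strip.
\end{itemize}
The result is an embedded surface with boundary $K$. It is connected, because $K$
is.

The surface $F$ retracts to a graph, in which each disk is collapsed to a vertex
and each strip or band to its core. Thus a class in $H_1(F;\R)$ is a \defin{flow}
on this graph. We record a flow by the pair $(x,y)$ of its values along the left
and right strips, measured in the direction of the braid, between any two
consecutive letters of the cyclic word. The two entries are exchanged at $X$ and
are unchanged at a twist. At $a_1$ the entry $x$ may jump, and at $a_5$ the entry
$y$ may jump, the jump being the flow through the rung.

Conservation at $D$ requires the jumps at the letters $a_1$ to add up to zero, and
likewise for $D'$ and $a_5$. The sum of all jumps vanishes automatically, since
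$x+y$ returns to its initial value. So there is no condition on five strands, and
a single condition on six.

\begin{prop}\label{prop:Ladder}
Suppose that a ladder word with $n_X$ letters $X$ and $n_T$ twists closes to a
knot $K$. Then
\[ \sigma(K)=\sign Q-2n_X-n_T, \]
where $Q$ is the quadratic form on flows given by the following sum over the
letters of the word:
\[ Q=\sum_X2xy+\sum_{a_2}x^2+\sum_{a_4}y^2-\sum_{a_1,\,a_5}(\mathrm{jump})^2. \]
\end{prop}

The proposition explains why \eqref{eq:conj} can fail. A letter $X$ adds $4$ to
$b_1(K)$ and, through the Euler number, adds $2$ to $-\sigma(K)$. This is exactly
the conjectured ratio. A rung adds $1$ to $b_1(K)$ and does not affect the Euler
number. If the terms $2xy$ dominate $Q$, then its positive and negative
eigenvalues cancel, and the rungs add nothing to $-\sigma(K)$.

We postpone the proof of the proposition, and first make this observation precise.

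\begin{proof}[Proof of Theorem~\ref{thm:Signature}]
Recall that a product of $n-1$ transpositions forming the edges of a tree on
$\{1,\dots,n\}$ is an $n$-cycle. Recall also that if a positive $n$-braid with $c$
crossings closes to a knot, then Seifert's algorithm gives a fiber surface
\cite{Stallings}, so that $2g=c-n+1$.

The permutation of $X$ is $(24)(35)$. For odd $m$, the permutation of
$(a_1a_5X^4)^mXa_2$ is therefore $(12)(56)(24)(35)(23)$, a $6$-cycle. There are
$18m+5$ crossings, so $g(K_m)=9m$.

The pairs $a_1a_5$ cut this word into $m$ blocks. The first $m-1$ blocks are
$X^4$, and the last one is $X^5a_2$. Let $(x_t,y_t)$ be the value of a flow on
entering the $t$-th block. The flow leaves that block with the same value if
$t<m$, and with value $(y_m,x_m)$ if $t=m$. The jumps at the letters $a_1$ add up
to $x_m-y_m$. Hence the flows form the subspace $\{x_m=y_m\}$ of $\R^{2m}$, and,
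with indices taken modulo $m$,
\[ Q=3x_m^2+\sum_{t=1}^m\Big(8x_ty_t-(x_{t+1}-x_t)^2-(y_{t+1}-y_t)^2\Big). \]
On the $m$-dimensional subspace where $y_t=x_t$ for all $t$, we get
\[ Q=3x_m^2+2\sum_t(x_t+x_{t+1})^2, \]
which is positive definite. On the $(m-1)$-dimensional subspace where $y_t=-x_t$
for all $t$ (so that $x_m=0$), we get
\[ Q=-8\sum_tx_t^2-2\sum_t(x_{t+1}-x_t)^2, \]
which is negative definite. Thus $\sign Q=1$. Since $n_X=4m+1$ and $n_T=1$,
Proposition~\ref{prop:Ladder} gives $\sigma(K_m)=-8m-2$.

The permutation of $a_1Xa_1X^5$ is the $3$-cycle $(12)(14)$. For
$m\equiv1\pmod3$, the permutation of $(a_1Xa_1X^5)^ma_2a_4$ is therefore
$(12)(14)(23)(45)$, a $5$-cycle. There are $26m+2$ crossings, so $g(J_m)=13m-1$.

Now let $(x_t,y_t)$ be the value of a flow after the $t$-th copy of $a_1Xa_1X^5$,
again with $t$ taken modulo $m$. These $2m$ numbers are arbitrary, and they
determine the flow along the next copy:
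\[ (x_t,y_t)\xrightarrow{a_1}(x_{t+1},y_t)\xrightarrow{X}(y_t,x_{t+1})
\xrightarrow{a_1}(y_{t+1},x_{t+1})\xrightarrow{X^5}(x_{t+1},y_{t+1}). \]
Consequently
\[ Q=x_m^2+y_m^2+\sum_{t=1}^m
\Big(10x_ty_t+2x_{t+1}y_t-(x_{t+1}-x_t)^2-(y_{t+1}-y_t)^2\Big). \]
Where $y_t=x_t$ for all $t$, this equals $2x_m^2+3\sum_t(x_t+x_{t+1})^2$, which is
positive definite. Where $y_t=-x_t$ for all $t$, it is at most
\[ 2x_m^2-10\sum_tx_t^2-2\sum_tx_tx_{t+1}\le-6\sum_tx_t^2, \]
so it is negative definite. Both subspaces have dimension $m$, hence $\sign Q=0$.
Since $n_X=6m$ and $n_T=2$, we conclude that $\sigma(J_m)=-12m-2$.
\end{proof}

\subsection{The Euler number and the linking form}

\begin{proof}[Proof of Proposition~\ref{prop:Ladder}]
By Equation~\eqref{eq:GL}, it suffices to show that
\begin{equation}\label{eq:local}
e(F)=-4n_X-2n_T\qquad\text{and}\qquad G_F(\alpha,\alpha)=Q(\alpha)
\end{equation}
for every flow $\alpha$. We compute each linking number as half of the signed
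count of crossings in the projection. It is then a sum of local contributions.

Away from the half twists, $F$ is parallel to the projection sphere, so $K'$ is
the blackboard push-off of $K$. Each of the four positive crossings in a letter
$X$ therefore contributes $1$ to $\lk(K,K')$. At a twist or a rung, $F$ agrees
locally with one of the two checkerboard surfaces of the closed $2$-braid
$a_1^3$, with the same orientation of the boundary. A twist looks like a crossing
on the M\"obius band. That surface has $\lk(K,K')=6$, so a twist contributes $2$.
A rung looks like a crossing on the Seifert surface, so it contributes $0$. This
proves the first formula in \eqref{eq:local}.

On a flat part of $F$, the cycle $\tau\alpha$ consists of one copy of $\alpha$
just above $F$ and one just below. The crossings of $\alpha$ with these two copies
cancel. At a letter $X$, the part of $\alpha$ on each strip crosses both copies of
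the part on the other strip, and the strips cross positively. The contribution is
$\frac12(2xy+2xy)=2xy$.

A half twist carrying flow $z$ contributes $\pm z^2$, as in the identification of
$G_F$ with the Goeritz form for checkerboard surfaces \cite{GL}. The signs can be
read from the same two models. The M\"obius band bounded by the closure of $a_1^3$
has form $(3)$, so a twist contributes $+z^2$. The Seifert surface of this knot
has a negative definite form, so a rung contributes $-z^2$. Adding the
contributions gives $Q(\alpha)$.
\end{proof}

\begin{example}
For $m=1$ the letters $a_1$ and $a_5$ can be removed by Markov moves, which shows
that $K_1$ is the $(2,11)$-cable of $T_{2,5}$. The classical cabling formulas give
genus $9$ and signature $\sigma(T_{2,11})=-10$, in agreement with
Theorem~\ref{thm:Signature}.
\end{example}

\begin{remark}
The surface for $K_m$ has $b_1=2m-1$ and $e=-16m-6$. The first inequality in
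\eqref{eq:two} then gives $3m+2\le-\upsilon(K_m)\le5m+1$. For large $m$ this does
not decide whether \eqref{eq:conj} holds with $2\upsilon$ in place of $\sigma$.
\end{remark}

\section{The bound on the band unknotting number}\label{sec:depth}

\subsection{Definition of the depth}

Let $C=C(K)$ be the knot Floer complex of $K$ over $\Field[u,v]$, in which $u$ and
$v$ record the multiplicities at the two basepoints. It is a finitely generated
free complex, with an Alexander grading $A$ and a grading $\delta=M-A$, where
\[ \delta(u)=\delta(v)=-1,\qquad A(u)=-1,\qquad A(v)=1. \]
By definition \cite{OSS}, $\UHFK(K)$ is the homology of $C/(u+v)C$, and $U$ is the
common image of $u$ and $v$.

Inverting $uv$ turns $H_*(C)$ into $\Field[u^{\pm1},v^{\pm1}]$, with $1$ in
gradings $\delta=A=0$. Let
\[ \lambda\colon H_*(C)\to\Field[u^{\pm1},v^{\pm1}] \]
be the localization map. It preserves both gradings, so its image is spanned by
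monomials. For $s\in\Z$, let $h_K(s)$ be the largest $\delta$-grading of a
monomial of Alexander grading $s$ in this image. The standard invariants $V_s(K)$
are given by
\[ h_K(s)=-2V_s(K)-s. \]
We use the following properties; see \cite{NiWu,HomWu}. The $V_s$ are non-negative
smooth concordance invariants. They satisfy $V_s-V_{s+1}\in\{0,1\}$ and
$V_{-s}=V_s+s$, and $V_s=0$ exactly when $s\ge\nu^+$. Hence
\begin{equation}\label{eq:h}
h_K(s)=-2V_{|s|}(K)-|s|,\qquad h_K(s+1)-h_K(s)=\pm1,
\end{equation}
and $h_K(s)=-|s|$ for $|s|\ge\nu^+(K)$.

\begin{definition}
The \defin{depth} of $K$ is the depth of the deepest valley in the graph of $h_K$:
\[ \dep(K)=\max_{x\le y\le z}\Big(\min\{h_K(x),h_K(z)\}-h_K(y)\Big). \]
\end{definition}

The depth is a non-negative concordance invariant. We compare it with the
\emph{torsion order} $\Ord(K)$, the least $n\ge0$ such that $U^n$ annihilates the
torsion submodule of $\UHFK(K)$.

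\begin{prop}\label{prop:DepthOrder}
For any knot $K$, we have $\dep(K)\le\Ord(K)$.
\end{prop}

Before proving this, we state the consequence that we need.

\begin{theorem}\label{thm:DepthBound}
If a knot concordant to $K$ can be turned into an unlink by $n$ saddle moves, then
$n\ge\dep(K)$.
\end{theorem}

\begin{proof}
Gong and Marengon \cite{GM} proved that a knot which is turned into an unlink by
$n$ saddles, orientable or not, has torsion order at most $n$. Apply this and
Proposition~\ref{prop:DepthOrder} to the given knot, whose depth equals that
of $K$.
\end{proof}

\subsection{Valleys and torsion}

\begin{proof}[Proof of Proposition~\ref{prop:DepthOrder}]
Let $n=\Ord(K)$. Suppose that $x<y<z$ and that
$t=\min\{h_K(x),h_K(z)\}>h_K(y)$. We must show that $h_K(y)\ge t-n$. Since $h_K$
moves in unit steps, we may move $x$ and $z$ towards $y$ until
$h_K(x)=h_K(z)=t$.

Choose homogeneous classes $\xi,\zeta\in H_*(C)$ of $\delta$-grading $t$ and
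Alexander gradings $x$ and $z$, whose images under $\lambda$ are non-zero. These
images are monomials of the same total degree. So $d=(z-x)/2$ is an integer and
$\lambda(v^d\xi+u^d\zeta)=0$. Thus some power of $uv$ annihilates
$v^d\xi+u^d\zeta$, and the image of $\xi+\zeta$ in $\UHFK(K)$ is a torsion element.

This image is annihilated by $U^n$, so $u^n\xi+v^n\zeta$ maps to zero in
$\UHFK(K)$. The exact sequence
\[ H_*(C)\xrightarrow{\ u+v\ }H_*(C)\longrightarrow\UHFK(K) \]
now provides $\eta\in H_*(C)$ with
\[ (u+v)\,\lambda(\eta)=u^n\lambda(\xi)+v^n\lambda(\zeta). \]
The right-hand side is a sum of two monomials of $\delta$-grading $t-n$, with
Alexander gradings $x-n$ and $z+n$. Dividing by $u+v$, we find that
$\lambda(\eta)$ is the sum of the monomials of $\delta$-grading $t-n+1$ and
Alexander gradings
\[ s=x-n+1,\ x-n+3,\ \dots,\ z+n-1. \]
Each of these monomials lies in the image of $\lambda$. Hence $h_K(s)\ge t-n+1$
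for all these values of $s$. One of them is within distance $1$ of $y$, so
$h_K(y)\ge t-n$.
\end{proof}

\section{Cables}\label{sec:cables}

\subsection{Upper and lower bounds}

The upper bound comes from Batson's pinch move \cite{Batson}.

\begin{lemma}\label{lem:Pinch}
There is a sequence of $N(p,q)$ unorientable saddles which turns $K_{p,q}$ into
the unknot if $p$ is even, and into $K$ if $p$ is odd.
\end{lemma}

\begin{proof}
The cable is a curve of class $(p,q)$ on the boundary of a tubular neighborhood of
$K$. Suppose that $p\ge2$, and take $r,r'$ as in Equation~\eqref{eq:N}. The classes
$(r,r')$ and $(p-r,q-r')$ are represented by simple closed curves meeting once.
The two resolutions of the intersection point are simple closed curves of classes
$(p,q)$ and $(p-2r,q-2r')$. They differ by a saddle, which is unorientable since
both curves are connected. The parity of $p$ is preserved. After $N(p,q)$ steps we
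reach a meridian if $p$ is even, and a curve isotopic to $K$ if $p$ is odd.
\end{proof}

The matching lower bound is the following.

\begin{prop}\label{prop:Cable}
Let $K$ be a knot, and let $p\ge2$ and $q>(2\nu^+(K)+1)p$ be coprime. Then
\[ \dep(K_{p,q})\ge
\begin{cases}
N(p,q)&\text{if $p$ is even},\\
\dep(K)+N(p,q)&\text{if $p$ is odd}.
\end{cases} \]
\end{prop}

We prove it after deducing the remaining theorems.

\begin{proof}[Proof of Theorems~\ref{thm:Algebraic} and~\ref{thm:EvenCables}]
Theorem~\ref{thm:EvenCables} follows at once from Lemma~\ref{lem:Pinch},
Proposition~\ref{prop:Cable} and Theorem~\ref{thm:DepthBound}.

For Theorem~\ref{thm:Algebraic}, let $g_i$ be the genus of the knot obtained after
$i$ cablings. Thus $g_0=0$ and $2g_i=2p_ig_{i-1}+(p_i-1)(q_i-1)$. We claim that
$q_i>(2g_{i-1}+1)p_i$. For $i=1$ this is part of \eqref{eq:algebraic}. If it holds
for $i$, then
\[ 2g_i+1<q_i-p_i+(p_i-1)(q_i-1)+1\le p_iq_i, \]
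and \eqref{eq:algebraic} gives the claim for $i+1$.

Since $\nu^+\le g$, Proposition~\ref{prop:Cable} applies to every cabling, and it
gives $\dep(K)\ge\sum_{i=j}^nN(p_i,q_i)$. Lemma~\ref{lem:Pinch}, applied for
$i=n,n-1,\dots,j$, unknots $K$ with exactly this many unorientable saddles.
Theorem~\ref{thm:DepthBound} completes the proof.
\end{proof}

\subsection{A walk on the integers}

For $p\ge1$ and $b\in\{0,\dots,p-1\}$, let $\epsilon_p(b)\in\{-1,0,1\}$ be the sign
of $2b+1-p$. For $r$ coprime to $p$, let $W(p,r)$ be the cyclic word
\[ \epsilon_p(0),\ \epsilon_p(r),\ \epsilon_p(2r),\ \dots,\ \epsilon_p((p-1)r), \]
where the arguments are reduced modulo $p$. Its letters add up to zero, so its
partial sums form a periodic walk. Let $R(p,r)$ be the difference between the
maximum and the minimum of this walk.

\begin{lemma}\label{lem:Walk}
If $qr\equiv\pm1\pmod p$, then $R(p,r)\ge N(p,q)$.
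\end{lemma}

\begin{proof}
We use induction on $p$. For $p=1$ both sides are $0$, and for $p=2$ both are $1$.
Let $p\ge3$. Replacing $r$ by $-r$ reverses the word and does not change $R$, so
we may assume that $1\le r<p/2$. Choose $r'$ with $qr-pr'=\pm1$, and put
$(p',q')=(p-2r,q-2r')$. Then $q'r-p'r'=\pm1$. By Equation~\eqref{eq:N}, it is
enough to show that $R(p,r)\ge R(p',r)+1$.

Identify $B=\{r,\dots,p-r-1\}$ with $\{0,\dots,p'-1\}$ by subtracting $r$. This
carries $\epsilon_p$ to $\epsilon_{p'}$. Follow the orbit of $b\in B$ under
addition of $r$ modulo $p$. If $b+r\notin B$, the next three points are
\[ b+r\in\{p-r,\dots,p-1\},\qquad b+2r-p\in\{0,\dots,r-1\},\qquad b+r-p'\ge r. \]
The first two have signs $+1$ and $-1$. If the third is not in $B$, it is at least
$p-r$, and the same pattern repeats.

It follows that the first return map to $B$ is addition of $r$ modulo $p'$.
Moreover, $W(p,r)$ is obtained from $W(p',r)$ by inserting one or more pairs
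$(+1,-1)$ after the letter of each $b\in B$ with $b+r\notin B$. In particular,
every value of the smaller walk is also a value of the larger one.

Suppose that the smaller walk attains its maximum between the letters of $b$ and
of its successor $b'\in B$. Then $\epsilon_p(b)\ge0\ge\epsilon_p(b')$, so
$b'\le b$. Hence $b+r\notin B$, and a pair $(+1,-1)$ is inserted at this point.
This raises the maximum by one.
\end{proof}

\subsection{The depth of a cable}

We need two known computations. Let $\gamma=(p-1)(q-1)/2$, and let $S$ be the set
of non-negative integer combinations of $p$ and $q$. For the torus knot we have
(see \cite{BL})
\[ V_s(T_{p,q})=\#\{n\in S\mid n<\gamma-s\}. \]
Therefore the function $H(n)=h_{T_{p,q}}(\gamma-n)$ satisfies
\begin{equation}\label{eq:steps}
H(n+1)-H(n)=\begin{cases}-1&\text{if }n\in S,\\+1&\text{if }n\notin S.\end{cases}
\end{equation}

The second computation is Wu's cabling formula \cite[Sections 4 and 5]{Wu}. For
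$0\le s\le pq/2$, let $\phi\in\{0,\dots,q-1\}$ be the residue of $s-\gamma$ modulo
$q$. Then
\begin{equation}\label{eq:Wu}
V_s(K_{p,q})=V_s(T_{p,q})+
\max\big\{V_{\lfloor\phi/p\rfloor}(K),\,V_{\lfloor(p+q-1-\phi)/p\rfloor}(K)\big\}.
\end{equation}
(This is the difference of the two identities for correction terms in
\cite[Section~4]{Wu}, one for $K$ and one for the unknot. In the arXiv version, the
restatement in Section~5 has an extra factor $2$ in front of the maximum.)

Since $V_s$ is non-increasing in $s$, the maximum in \eqref{eq:Wu} is the maximum of
$V_{|\lfloor j/p\rfloor|}(K)$ over all integers $j\equiv s-\gamma\pmod q$. As
$2\gamma\equiv1-p\pmod q$, the substitution $j\mapsto p-1-j$ shows that this is an
even function of $s$. The functions $h$ are also even. Writing
$H'(n)=h_{K_{p,q}}(\gamma-n)$, we obtain
\begin{equation}\label{eq:Hcable}
H'(n)=H(n)-2\max_{b\in\Z}V_{|\lceil(n-bq)/p\rceil|}(K)
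\qquad\text{for }|n-\gamma|\le\frac{pq}2.
\end{equation}
The depth of $K_{p,q}$ can be read from $H'$, since reflection preserves valleys.

\begin{proof}[Proof of Proposition~\ref{prop:Cable}]
Put $\nu=\nu^+(K)$ and $k=\lfloor p/2\rfloor$. Let $r$ be the inverse of $q$ modulo
$p$, and put $R=R(p,r)$. By Lemma~\ref{lem:Walk} we have $R\ge N(p,q)\ge1$, and it
suffices to prove the inequalities with $R$ in place of $N(p,q)$. We work on the
interval of integers
\[ I=\begin{cases}
[\,kq-(\nu+2)p,\ kq-\nu p\,]&\text{if $p$ is even},\\
[\,kq-(\nu+2)p,\ kq+(\nu+1)p\,]&\text{if $p$ is odd}.
\end{cases} \]
Call an integer $b$ \emph{small} if $2b+1<p$, and \emph{large} if $2b+1>p$. The
only remaining case is $b=k$ with $p$ odd. The hypothesis $q>(2\nu+1)p$ implies
that for $n\in I$,
\begin{equation}\label{eq:window}
n-bq>(\nu-1)p\quad\text{if $b$ is small},\qquad
n-bq\le-\nu p\quad\text{if $b$ is large}.
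\end{equation}

We first check that \eqref{eq:Hcable} applies on $I$. Taking $b=0$ in
\eqref{eq:window} gives $n\ge1-p\ge\gamma-pq/2$. If $p$ is even, then $n\le pq/2$.
If $p$ is odd, then $q\ge2\nu+4$, and so $n-\gamma\le k+(\nu+1)p\le pq/2$. By
\eqref{eq:window}, the terms in \eqref{eq:Hcable} with small or large $b$ all
vanish on $I$.

Next we find the steps of $H$. Let $b(n)\in\{0,\dots,p-1\}$ be the residue of $rn$
modulo $p$. Then $n\equiv b(n)q\pmod p$, and $n\in S$ if and only if $n\ge b(n)q$.
Suppose that $n$ and $n+1$ both lie in $I$. If $b(n)$ is small, then
\eqref{eq:window} gives $n>b(n)q-p$, so $n\in S$. If $b(n)$ is large, then it gives
$n+1\le b(n)q$, so $n\notin S$. In both cases \eqref{eq:steps} becomes
\begin{equation}\label{eq:walk}
H(n+1)-H(n)=\epsilon_p(b(n)).
\end{equation}

Suppose that $p$ is even. Then $H'=H$ on $I$, and by \eqref{eq:walk} this function
runs through two full periods of the walk of $W(p,r)$. So it attains its minimum on
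$I$ between two of its maxima, and $\dep(K_{p,q})\ge R$.

Suppose now that $p$ is odd. For $|\ell|\le\nu+1$ and $1\le i\le p$, consider the
points
\[ n(\ell,i)=kq+(\ell-1)p+i\in I. \]
They increase with the lexicographic order on $(\ell,i)$. For fixed $\ell$, the
$p-1$ steps of $H$ between these points are the non-zero letters of $W(p,r)$, in an
order independent of $\ell$. The step from $n(\ell,p)=kq+\ell p$ to $n(\ell+1,1)$
is $-1$ if $\ell\ge0$, and $+1$ if $\ell<0$. Hence
\[ H(n(\ell,i))=w(i)-|\ell| \]
for a function $w$ on $\{1,\dots,p\}$ with $\max w-\min w=R$. The only surviving
term in \eqref{eq:Hcable} is the one with $b=k$, and it equals $V_{|\ell|}(K)$. By
\eqref{eq:h},
\[ H'(n(\ell,i))=h_K(\ell)+w(i). \]
Let $w$ attain its maximum at $i_+$ and its minimum at $i_-$.

If $\dep(K)>0$, choose $x<y<z$ realizing it. Since $h_K$ increases up to $-\nu$ and
decreases from $\nu$ on, we can take all three in $[-\nu,\nu]$. The points
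$n(x,i_+)$, $n(y,i_-)$, $n(z,i_+)$ then show that $\dep(K_{p,q})\ge\dep(K)+R$.

If $\dep(K)=0$, we use the equality $h_K(\pm(\nu+1))=h_K(\pm\nu)-1$. When
$i_-<i_+$, take the points $n(\nu,i_+)$, $n(\nu+1,i_-)$, $n(\nu+1,i_+)$. When
$i_+<i_-$, take $n(-\nu-1,i_+)$, $n(-\nu-1,i_-)$, $n(-\nu,i_+)$. In either case we
obtain a valley of depth $R$, which completes the proof.
\end{proof}

\end{document}
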